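# Böhm's Problem by Value, or Garbage Doing Set Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the call-by-name λ-calculus, contextual equivalence is equality of Böhm trees up to η, and on normal forms it is decidable in polynomial time. Whether the pure call-by-value λ-calculus has a similar description has been a long-standing question. We answer it negatively. Call-by-value contextual equivalence is TOWER-hard, thus not elementary, on finite normal forms, and it is undecidable on finite-state ones. Both results hold for every theory between the standard Scott model and contextual equivalence.

The proof starts from Accattoli and Lancelot's call-by-silly reading of call-by-value, in which arguments have an extra copy that is evaluated only for its termination. We show that terms made of nothing but such copies can force their context to behave as a hereditarily finite set.

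## 1. Introduction

Böhm's theorem says that two normal forms of the λ-calculus are contextually equivalent exactly when they are η-convertible [Böh68]. Hyland and Wadsworth extended it to all terms, by means of Böhm trees [Hyl76, Wad76]. In call-by-name (CbN), then, the quantification over all contexts can be replaced by a comparison of syntax.

**Call-by-Value Resists.** No such result is known for Plotkin's call-by-value (CbV) λ-calculus [Plo75]. Paolini proved that distinct βη-normal forms can be separated by value [Pao01], but CbV has many more normal forms than those. Lassen's normal form bisimilarity [Las05] and the CbV Böhm trees of Kerinec, Manzonetto, and Pagani [KMP20] are sound for contextual equivalence, and incomplete. Accattoli, Faggian, and Lancelot compare such equivalences and single out duplication as a principle that they miss [AFL23].

The open problem is whether a better notion of tree, or a more liberal way of comparing trees, closes the gap.

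**Extra Copies.** Accattoli and Lancelot explain the role of duplication [AL26]. Their *call-by-silly* calculus duplicates as CbN does and erases as CbV does, and it has the same contextual equivalence as CbV. Up to equivalence, passing an argument by value amounts to passing it by name and evaluating one *extra copy* of it. The result of that copy is thrown away. A context observes whether it terminates, but not how many times it is evaluated.

With open terms, extra copies may get stuck, and they then stay in the normal form as garbage. One may hope to describe contextual equivalence by treating this garbage as a set, ignoring order and repetitions.

**Programming with Garbage.** We take the opposite view, and use extra copies as a programming language. An extra copy is an *assertion* that some call terminates. Assertions can imply one another without being repetitions. For instance, writing $t;u$ for "evaluate $t$, then $u$",

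$$\lambda f.\lambda g.\; f\,(\lambda x.\,g\,x;x);\; f\,\mathsf I;\; \mathsf I \quad\simeq\quad \lambda f.\lambda g.\; f\,(\lambda x.\,g\,x;x);\; \mathsf I ,$$

because $\lambda x.\,g\,x;x$ is less defined than the identity $\mathsf I$. We show that implication between assertions is as hard as the theory of finite types.

The difficulty is that a normal form cannot compute by itself. The context has to do the work, and the context is untyped and hostile. Here its blindness helps. If the body of a function consists only of assertions, all that a context can learn from it is where it diverges. This reduces the context to a pair of monotone predicates on a finite set, and two tests then force these predicates to be true quantifiers.

**Contribution 1: Finite Normal Forms.** We prove that CbV contextual equivalence is TOWER-hard on closed normal forms (Theorem 6.3). The two terms to be compared differ by a single call. Therefore, no criterion that can be checked in elementary time on normal forms is both sound and complete.

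**Contribution 2: Finite-State Normal Forms.** An infinite normal form is *finite-state* if it is the unfolding of finitely many equations. Equality of such unfoldings is decidable. We prove that their contextual equivalence is not, already for a fixed system of three equations (Theorem 7.1). Therefore, no tree representation that is effective on finite-state terms characterizes CbV contextual equivalence.

**What Is Not Proved.** We give no upper bound. In particular, we leave open whether contextual equivalence is decidable on *finite* normal forms.

**Related Work.** To our knowledge, no such lower bound for CbV normal forms was known.

Statman's theorem [Sta79], and Mairson's proof of it [Mai92], give a non-elementary bound for the conversion of simply typed terms. We start from the same logical problem, and we borrow the idea of representing a set by an iterator over its elements. Their hardness lies in the redexes of the input, however, whereas our terms have none.

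Loader proved that equivalence is undecidable in finitary PCF [Loa01], using primitive Booleans, and decidable in unary PCF [Loa98]. Theorem 7.1 is an analogue, for the pure calculus and arbitrary contexts, of the undecidability of equivalence of program schemes by Luckham, Park, and Paterson [LPP70].

Laird gives a fully abstract model of untyped CbV [Lai05], and Koutavas, Lin, and Tzevelekos give a fully abstract bisimulation for CbV PCF [KLT23]. Our results do not exclude characterizations of this kind. They bound from below the cost of using them. Complete normal form bisimilarities do exist in presence of state [SL07, BLP19], where contexts are no longer blind.

## 2. Call-by-Value and Its Normal Forms

In this section, we fix the calculus, its normal forms, and its standard model.

**Terms and Equivalence.** Terms are those of the pure λ-calculus. We write $t{\Downarrow}$ if the closed term $t$ reaches an abstraction by weak CbV evaluation. Two terms are *contextually equivalent*, noted $t\simeq u$, if $C\langle t\rangle{\Downarrow}\Leftrightarrow C\langle u\rangle{\Downarrow}$ for every context $C$ that closes both.

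We set $\mathsf I:=\lambda x.x$, write $\Omega$ for the usual looping term, and use $\_$ for a bound variable that does not occur. We define $t;u := (\lambda\_.u)\,t$, associating to the right.

**Normal Forms.** A lower bound for arbitrary $\beta_v$-normal terms would mean little, since they can hide any computation behind a stuck redex. We use a much smaller class:

$$\text{Values}\quad v ::= x \mid \lambda x.n \qquad\quad \text{Calls}\quad i ::= x\,v \mid i\,v \qquad\quad \text{Normal forms}\quad n ::= v\mid i;n$$

These terms are normal for $\beta_v$, also under abstraction, and for the shuffling calculus [CG14]. If $i;n$ is read as an explicit substitution of $i$ for an unused variable, they are also normal for the value substitution calculus [AP12] and for the silly calculus. In that reading, $i$ is an extra copy that cannot be erased.

**The Model.** We rely on the standard model of CbV.

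**Theorem 2.1** (Standard model [EHR92]). *There is a Scott domain $D\cong[D\to D_\bot]$, ordered pointwise, and a compositional, continuous interpretation $[\![t]\!]\rho\in D_\bot$. Variables range over $D$, abstractions denote the corresponding functions, and application is strict in both arguments. Moreover:*

1. Adequacy: *if $t$ is closed, then $t{\Downarrow}$ if and only if $[\![t]\!]\neq\bot$.*
2. Recursion: *functions defined through a CbV fixed-point combinator denote least fixed points.*

We write $t=_D u$ for equality in the model. By adequacy, $t=_Du$ implies $t\simeq u$.

**Checks, Thunks, and Testers.** A *check* $K$ is a finite list of calls $i_1;\dots;i_m$. The empty check is $\epsilon$, and concatenation is also noted with a semicolon. A check *fires* in an environment if one of its calls denotes $\bot$. We turn checks into values in two ways:

$$\text{Thunks}\quad \langle K\rangle := \lambda\_.\,K;\mathsf I \qquad\qquad \text{Testers}\quad \lambda x^\forall.\lambda x^\exists.\lambda c.\,K;\mathsf I$$

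Here $x^\forall$ and $x^\exists$ are two ordinary variables. They always come together, so we write $x$ for the pair and $\lambda x$ for the two abstractions. A tester *fires on* $(x,c)\in D^2\times D$ if its check does. Let $\mathbf 1:=[\![\lambda\_.\Omega]\!]$ and $\mathbf 0:=[\![\lambda\_.\mathsf I]\!]$.

**Lemma 2.2** (Blindness).

1. *The thunk $\langle K\rangle$ denotes $\mathbf 1$ if $K$ fires, and $\mathbf 0$ otherwise.*
2. *The denotation of a tester is determined by the arguments on which it fires.*
3. *Let $T$ and $T'$ be denotations of testers such that $T'$ fires wherever $T$ does. For all $q,\kappa\in D$, if $q\,T\,\kappa=\bot$ then $q\,T'\kappa=\bot$.*

*Proof.* The term $K;\mathsf I$ denotes $\bot$ if $K$ fires, and $[\![\mathsf I]\!]$ otherwise. Points 1 and 2 follow, because elements of $D$ are functions. In Point 3, we have $T'\sqsubseteq T$, and application is monotone. ∎

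## 3. Hereditarily Finite Sets

In this section, we set up the logical problem to be encoded, and prove the combinatorial fact behind the encoding.

**Formulas.** Let $V_0:=\emptyset$ and $V_{j+1}:=\mathcal P(V_j)$. Every logical variable has a *level* $j$, written in unary, and ranges over $V_j$. Formulas are given by

$$\varphi ::= \mathsf{true}\mid\mathsf{false}\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\forall x{\in}y.\varphi\mid\exists x{\in}y.\varphi ,$$

where the level of $y$ is one more than the level of $x$. Negation is defined by De Morgan duality. At level $0$, equality is $\mathsf{true}$. At positive levels, we define

$$y\subseteq y' := \forall x{\in}y.\exists x'{\in}y'.\,x=x', \qquad y=y' := y\subseteq y'\wedge y'\subseteq y, \qquad x\in y := \exists x'{\in}y.\,x=x' .$$

At level $j$, these abbreviations have size $2^{O(j)}$. A formula is *satisfiable* if some assignment to its free variables makes it true.

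**Hardness.** TOWER is the class of problems solvable in time bounded by a tower of exponentials of elementary height. Hardness refers to elementary reductions [Sch16]. The class is closed under complement, and TOWER-hard problems are not elementary.

**Theorem 3.1** (Meyer [Mey74]; see [Mai92, Vor04] for the simulation of Turing machines). *Let $B_0:=\{0,1\}$ and $B_{k+1}:=\mathcal P(B_k)$. Consider first-order sentences whose variables range over the sets $B_k$, with atoms $x\in y$, $0\in y$, and $1\in y$. Deciding their truth is TOWER-hard.*

**Corollary 3.2.** *Satisfiability is TOWER-hard for formulas whose free variables have positive levels.*

*Proof.* Identify $B_k$ with $V_{k+2}$, reading $0$ as $\emptyset$ and $1$ as $\{\emptyset\}$. The atoms are then definable.

Let $r$ be the highest level in the sentence. Take free variables $w_0,\dots,w_r$, with $w_j$ of level $j+1$. For every $j<r$, require that $w_{j+1}$ contains the empty set, and that

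$$\forall x{\in}w_{j+1}.\;\forall z{\in}w_j.\;\exists x'{\in}w_{j+1}.\;\; x\subseteq x'\;\wedge\; z\in x'\;\wedge\;\forall z'{\in}x'.(z'\in x\vee z'=z).$$

Necessarily $w_0=V_0$. By induction on $j$, the requirements hold exactly when $w_j=V_j$ for all $j$. It remains to add the sentence, with its quantifiers of level $j$ bounded by $w_j$. ∎

**Characteristic Formulas.** Every $a\in V_j$ is defined by the formula

$$\chi_a(x):=\Big(\bigwedge_{b\in a}\exists z{\in}x.\chi_b(z)\Big)\wedge\forall z{\in}x.\bigvee_{b\in a}\chi_b(z).$$

Thus every $p\subseteq V_j$ is defined by $\chi_p:=\bigvee_{a\in p}\chi_a$. These formulas occur only in proofs, so their size is irrelevant.

**Fake Quantifiers.** The context shall provide two operators, supposed to be the quantifiers over some set $y$. We shall only know that they are monotone. The next lemma says that it is enough to check that they make $y\subseteq y$ true and $y\not\subseteq y$ false.

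**Lemma 3.3** (Two tests suffice). *Let $\mathsf A$ and $\mathsf E$ be monotone predicates on the subsets of a set $V$, and let*

$$S:=\{a\in V\mid \mathsf E(\{a\})\},\qquad R:=\{a\in V\mid \mathsf A(V\setminus\{a\})\}.$$

*Suppose that $\mathsf A(S)$ holds and $\mathsf E(R)$ does not. Then, for all $p\subseteq V$:*

1. *$\mathsf A(p)$ if and only if $S\subseteq p$;*
2. *$\mathsf E(p)$ if and only if $S\cap p\neq\emptyset$.*

*Proof.* In both points, the direction from right to left is monotonicity. For the other direction, note that $S\cap R=\emptyset$, since an element of both would give $\mathsf E(R)$.

1. Suppose that $\mathsf A(p)$ holds and $a\notin p$. Then $a\in R$ by monotonicity, so $a\notin S$.
2. If $a\notin S$, then $S\subseteq V\setminus\{a\}$, so $a\in R$. Thus, if $S\cap p=\emptyset$, then $p\subseteq R$, and $\mathsf E(p)$ fails. ∎

## 4. Formulas as Garbage

In this section, we translate formulas to checks. The translation never uses the result of a call.

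**The Alarm.** We fix a variable $h$ and define the *alarm* as the call $\mathsf{al}:=h\,\mathsf I$. It plays the role of $\Omega$, which is not a normal form.

**The Translation.** A logical variable $y$ becomes a pair of variables $y^\forall,y^\exists$. For a formula $\varphi$ and a check $K$, we define a check $\varphi\triangleright K$, to be read as "if $\varphi$ then $K$":

$$\begin{aligned}
\mathsf{true}\triangleright K &:= K & (\varphi\wedge\varphi')\triangleright K &:= \varphi\triangleright(\varphi'\triangleright K)\\
\mathsf{false}\triangleright K &:= \epsilon & (\varphi\vee\varphi')\triangleright K &:= (\varphi\triangleright K);(\varphi'\triangleright K)\\
&& (Qx{\in}y.\varphi)\triangleright K &:= y^Q\;\mathsf{tst}(x.\varphi)\;\langle K\rangle
\end{aligned}$$

Here $Q\in\{\forall,\exists\}$, and bound variables are chosen fresh. For $x$ of level $j$, the tester is

$$\mathsf{tst}(x.\varphi):=\lambda x.\lambda c.\;\mathsf{Test}_j(x);\;\mathsf{Gate}_j\big(x,\;\varphi\triangleright(c\,\mathsf I)\big);\;\mathsf I .$$

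The clause for disjunction duplicates $K$ by name. If both disjuncts hold, then $K$ is evaluated twice, which no context can notice.

**Tests and Gates.** The argument $x$ of a tester comes from the context, so it is examined before being used:

$$\begin{aligned}
\mathsf{Test}_0(y)&:=\mathsf{al} \\
\mathsf{Gate}_0(y,K)&:=\epsilon\\
\mathsf{Test}_{j+1}(y)&:=\big((\forall x{\in}y.\mathsf{true})\triangleright\epsilon\big);\;\big((\exists x{\in}y.\mathsf{true})\triangleright\epsilon\big);\;\big((y\not\subseteq y)\triangleright\mathsf{al}\big)\\
\mathsf{Gate}_{j+1}(y,K)&:=(y\subseteq y)\triangleright K
\end{aligned}$$

The first two calls of $\mathsf{Test}_{j+1}$ are extra copies in the purest sense: they run each quantifier with nothing to do afterwards. They catch the quantifiers that diverge on their own. The third call and the gate are the two tests of Lemma 3.3.

The definitions are well founded, because $\mathsf{Test}_j$ and $\mathsf{Gate}_j$ only quantify over levels below $j$. Note also that $\mathsf{Gate}_{j+1}(y,K)$ is a single call, in which $K$ occurs only as the thunk $\langle K\rangle$.

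**Lemma 4.1** (Size). *The check $\varphi\triangleright K$ is computable in elementary time.*

*Proof.* Let $g$ bound the sizes of $\mathsf{Test}_j(x)$ and $\mathsf{Gate}_j(x,\epsilon)$ for the levels $j$ quantified in $\varphi$. An induction on $\varphi$ bounds the size of $\varphi\triangleright K$ by $2^{O(|\varphi|)}(g+|K|)$. The formulas used at level $j+1$ have size $2^{O(j)}$. So $g$ grows by at most a doubly exponential factor at each level. ∎

## 5. Correctness, or Why Contexts Cannot Cheat

Here we show that every pair of elements of $D$ that passes the tests behaves as a set. Throughout the section, the value of $h$ is fixed and such that the alarm fires.

**Definition 5.1** (Faulty and genuine pairs). A pair $x\in D^2$ is *faulty* at level $j$ if $\mathsf{Test}_j(x)$ fires. It is *genuine* at level $j$ if it is not faulty and $\mathsf{Gate}_j(x,\mathsf{al})$ fires.

A pair may be neither faulty nor genuine. Testers shall ignore such pairs.

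For $p\subseteq V_j$, let $T^j_p\in D$ be the denotation of $\mathsf{tst}(x.\chi_p)$, with $x$ of level $j$.

**Proposition 5.2** (Representation). *For every $j$, there is a map $|\cdot|$ from the pairs genuine at level $j$ to $V_j$ such that the following hold.*

1. Gates: *if $x$ is not faulty at level $j$, then $\mathsf{Gate}_j(x,K)$ fires if and only if $x$ is genuine and $K$ fires.*
2. Quantifiers: *let $j=l+1$, let $y$ be genuine at level $j$, and let $p\subseteq V_l$ and $\kappa\in\{\mathbf 0,\mathbf 1\}$. Then*
   - *$y^\forall\,T^l_p\,\kappa=\bot$ if and only if $\kappa=\mathbf 1$ and $|y|\subseteq p$;*
   - *$y^\exists\,T^l_p\,\kappa=\bot$ if and only if $\kappa=\mathbf 1$ and $|y|\cap p\neq\emptyset$.*
3. Formulas: *suppose that the free variables of $\varphi$ have levels at most $j$, and denote pairs that are genuine at their levels. Then $\varphi\triangleright K$ fires if and only if $K$ fires and $\varphi$ is true of the associated sets.*

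*Proof.* By induction on $j$.

At level $0$, every pair is faulty, so Points 1 and 2 are vacuous. In Point 3, the formula $\varphi$ has no free variables, hence no quantifiers, and the statement is immediate.

Assume the statement up to level $j$. We proceed in five steps.

*Step 1: testers are canonical.* Let $x$ have level $l\le j$, and fix an environment for the other free variables of $\varphi$. Say that $\varphi$ *computes* $p\subseteq V_l$ if, whenever $x$ is genuine,

$$\varphi\triangleright K' \text{ fires} \iff K'\text{ fires and }|x|\in p ,$$

for every check $K'$. In that case, by Point 1 at level $l$, the tester $\mathsf{tst}(x.\varphi)$ fires on $(x,c)$ exactly when

- $x$ is faulty, or
- $x$ is genuine, $|x|\in p$, and $c\,\mathsf I=\bot$.

By Point 3 at level $l$, the formula $\chi_p$ computes $p$. So the description applies to $T^l_p$. By Lemma 2.2.2, we obtain:

$(\ast)$ *if $\varphi$ computes $p$, then $\mathsf{tst}(x.\varphi)$ denotes $T^l_p$.*

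Moreover, if $p\subseteq p'$, then $T^l_{p'}$ fires wherever $T^l_p$ does.

*Step 2: a pair gives two monotone predicates.* Let $y$ be any pair, and consider it at level $j+1$. For $p\subseteq V_j$, define

$$\mathsf A(p):\iff y^\forall\,T^j_p\,\mathbf 1=\bot,\qquad\quad \mathsf E(p):\iff y^\exists\,T^j_p\,\mathbf 1=\bot .$$

Both predicates are monotone, by Lemma 2.2.3.

Call $y$ *quiet* if the first two calls of $\mathsf{Test}_{j+1}(y)$ do not fire. Since $\mathsf{true}$ computes $V_j$, this means that $y^Q\,T^j_{V_j}\,\mathbf 0\neq\bot$ for both $Q$. By Lemma 2.2.3, it follows that $y^Q\,T^j_p\,\mathbf 0\neq\bot$ for every $p$. Together with $(\ast)$ and Lemma 2.2.1, this gives:

$(\ast\ast)$ *if $y$ is quiet and $\varphi$ computes $p$, then $(\forall x{\in}y.\varphi)\triangleright K$ fires if and only if $K$ fires and $\mathsf A(p)$ holds. The same is true of $\exists$ and $\mathsf E$.*

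*Step 3: the two tests.* Let $y$ be quiet, and define $S,R\subseteq V_j$ from $\mathsf A$ and $\mathsf E$ as in Lemma 3.3.

Let $x$ be genuine at level $j$. By Point 3 at level $j$, the formula $x=x'$ computes $\{|x|\}$ with respect to $x'$. By $(\ast\ast)$, the check $(\exists x'{\in}y.\,x=x')\triangleright K'$ fires if and only if $K'$ fires and $|x|\in S$. In other words, $\exists x'{\in}y.\,x=x'$ computes $S$ with respect to $x$. A second use of $(\ast\ast)$ gives

$$(y\subseteq y)\triangleright K\text{ fires}\iff K\text{ fires and }\mathsf A(S).\tag{1}$$

Dually, $x\neq x'$ computes $V_j\setminus\{|x|\}$ with respect to $x'$. So $\forall x'{\in}y.\,x\neq x'$ computes $R$ with respect to $x$, and

$$(y\not\subseteq y)\triangleright K\text{ fires}\iff K\text{ fires and }\mathsf E(R).\tag{2}$$

*Step 4: gates and quantifiers at level $j+1$.* By (2), the pair $y$ is not faulty exactly when it is quiet and $\mathsf E(R)$ fails. By (1), such a pair is genuine exactly when $\mathsf A(S)$ holds. Point 1 now follows from (1).

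For a genuine $y$, set $|y|:=S$. Point 2 follows from Lemma 3.3 when $\kappa=\mathbf 1$, and from quietness when $\kappa=\mathbf 0$.

*Step 5: formulas at level $j+1$.* By induction on $\varphi$. Cases:

- *Constants and connectives.* Immediate from the translation and the inner induction hypothesis.
- *Quantifier*, that is, $\varphi=Qx{\in}y.\varphi'$ with $x$ of level $l\le j$. Let $p$ be the set of the $a\in V_l$ that make $\varphi'$ true. By the inner induction hypothesis, $\varphi'$ computes $p$. By $(\ast)$, its tester denotes $T^l_p$. We conclude by Lemma 2.2.1 and Point 2 at level $l+1$. ∎

The proof never looks inside $y$. The pair may be untyped, parallel, or may pass its own arguments back to the tester. Only monotonicity is used.

## 6. Completeness and the Lower Bound

In this section, we show that every set is represented by closed values, and we derive the first main result.

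**Honest Sets.** For a hereditarily finite set $a=\{b_1,\dots,b_m\}$, we define by recursion a pair $\overline a$ of closed values:

$$\begin{aligned}
\overline a^{\,\forall}&:=\lambda T.\lambda k.\;T\,\overline{b_1}\,\big\langle T\,\overline{b_2}\,\langle\cdots T\,\overline{b_m}\,\langle k\,\mathsf I\rangle\cdots\rangle\big\rangle;\;\mathsf I\\
\overline a^{\,\exists}&:=\lambda T.\lambda k.\;T\,\overline{b_1}\,k;\;\dots;\;T\,\overline{b_m}\,k;\;\mathsf I
\end{aligned}$$

For $m=0$, these are $\lambda T.\lambda k.\,k\,\mathsf I;\mathsf I$ and $\lambda T.\lambda k.\,\mathsf I$.

**Lemma 6.1** (Honest sets are genuine). *Suppose that the alarm fires. If $a\in V_j$, then $\overline a$ is genuine at level $j$, and $|\overline a|=a$.*

*Proof.* By induction on $j$. There is nothing to prove for $j=0$. Let $a\in V_{j+1}$.

By the induction hypothesis and Step 1 above, $T^j_p$ fires on $(\overline{b_i},c)$ exactly when $b_i\in p$ and $c\,\mathsf I=\bot$. Hence $\overline a$ is quiet, $\mathsf A(p)$ holds exactly when $a\subseteq p$, and $\mathsf E(p)$ holds exactly when $a\cap p\neq\emptyset$.

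It follows that $S=a$ and $R=V_j\setminus a$. So $\mathsf A(S)$ holds and $\mathsf E(R)$ does not. We conclude by Step 4. ∎

**The Two Terms.** Let $\psi$ have free variables $y_1,\dots,y_m$, of positive levels. Omitting the levels, we define

$$\begin{aligned}
\mathsf{Gates}(K)&:=\mathsf{Gate}\big(y_1,\cdots\mathsf{Gate}(y_m,K)\cdots\big)\\
n_\psi(K)&:=\mathsf{Test}(y_1);\dots;\mathsf{Test}(y_m);\;\mathsf{Gates}(K);\;\big((\neg\psi)\triangleright\mathsf{al}\big);\;\mathsf I
\end{aligned}$$

and then

$$t_\psi:=\lambda h.\lambda y_1\dots\lambda y_m.\;n_\psi(\epsilon),\qquad\quad u_\psi:=\lambda h.\lambda y_1\dots\lambda y_m.\;n_\psi(\mathsf{al}).$$

Both are closed normal forms. The term $u_\psi$ is obtained from $t_\psi$ by inserting one call $h\,\mathsf I$. In CbN, where garbage is erased, both reduce to the same constant function.

**Proposition 6.2** (Reduction).

1. *If $\psi$ is unsatisfiable, then $t_\psi=_D u_\psi$.*
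2. *If $\psi$ is satisfiable, then $t_\psi\not\simeq u_\psi$.*

*Proof.*

1. We show that $n_\psi(\epsilon)$ and $n_\psi(\mathsf{al})$ have the same denotation in every environment. If the alarm does not fire, then $\langle\epsilon\rangle$ and $\langle\mathsf{al}\rangle$ both denote $\mathbf 0$, and we are done. Otherwise, Proposition 5.2 applies. Cases:
   - *Some $y_i$ is faulty.* Both terms denote $\bot$.
   - *No $y_i$ is faulty, and some $y_i$ is not genuine.* By Point 1, neither $\mathsf{Gates}(\epsilon)$ nor $\mathsf{Gates}(\mathsf{al})$ fires. The remaining calls are the same in the two terms.
   - *Every $y_i$ is genuine.* The sets $|y_i|$ satisfy $\neg\psi$. By Point 3, the check $(\neg\psi)\triangleright\mathsf{al}$ fires, and both terms denote $\bot$.

2. Let $a_1,\dots,a_m$ satisfy $\psi$, and consider the context that applies its hole to $\lambda\_.\Omega$ and then to $\overline{a_1},\dots,\overline{a_m}$. The alarm fires, and all the pairs are genuine by Lemma 6.1. By Proposition 5.2, the tests, $\mathsf{Gates}(\epsilon)$, and $(\neg\psi)\triangleright\mathsf{al}$ do not fire, while $\mathsf{Gates}(\mathsf{al})$ does. By adequacy, the context terminates on $t_\psi$ and diverges on $u_\psi$. ∎

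**Theorem 6.3** (Finite normal forms). *Let $\sim$ be any relation on terms that contains $=_D$ and is contained in $\simeq$. Deciding $t\sim u$ for closed normal forms is TOWER-hard. In particular, this holds for CbV contextual equivalence.*

*Proof.* By Proposition 6.2, $t_\psi\sim u_\psi$ holds exactly when $\psi$ is unsatisfiable. The reduction is elementary by Lemma 4.1. We conclude by Corollary 3.2 and the closure of TOWER under complement. ∎

**Corollary 6.4** (No elementary Böhm theorem by value).

1. *No map from normal forms to finite trees, computable in elementary time, identifies exactly the contextually equivalent ones.*
2. *Consider a proof system that is sound and complete for $\simeq$ on normal forms, and whose proofs can be checked in elementary time. Then the size of shortest proofs has no elementary bound.*

*Proof.* Otherwise $\simeq$ would be decidable in elementary time, by comparing trees in the first case and by enumerating proofs in the second. ∎

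By the operational equivalence of [AL26], the same statements hold for call-by-silly. Point 1 also limits the attempts to strengthen the silly calculus so that it equates more terms. If a sound extension computes canonical forms of our terms in elementary time, then it is incomplete.

## 7. Finite-State Normal Forms

The checks of Section 4 have the same shape at every positive level. Here we fold them into a loop, which turns the lower bound into undecidability.

**Finite-State Terms.** A *finite-state term* is a closed normal form in which an argument may also be a name $F(x_1,\dots,x_k)$ applied to variables. It comes with finitely many equations $F(x_1,\dots,x_k)=\lambda y.n$, whose right-hand sides may use names in the same way. We read it as a λ-term by means of a CbV fixed-point combinator.

Unfolding the equations gives an infinite normal form, which has finitely many sub-terms up to renaming of variables. Equality of two unfoldings is decidable, since there are only finitely many pairs of sub-terms to compare, up to renaming.

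**Three Equations.** For $x$ of level $j$, consider the testers

$$F_j:=\mathsf{tst}(x.\mathsf{true}),\qquad G_j(y):=\mathsf{tst}(x.\exists x'{\in}y.\,x=x'),\qquad H_j(y):=\mathsf{tst}(x.\forall x'{\in}y.\,x\neq x').$$

The parameter $h$ is left implicit. For $x$ and $x'$ of level $j+1$, the definitions unfold to

$$\begin{aligned}
\mathsf{Test}_{j+1}(x)&=x^\forall F_j\langle\epsilon\rangle;\;x^\exists F_j\langle\epsilon\rangle;\;x^\exists H_j(x)\langle\mathsf{al}\rangle\\
\mathsf{Gate}_{j+1}(x,K)&=x^\forall G_j(x)\langle K\rangle\\
(x=x')\triangleright K&=x^\forall G_j(x')\big\langle x'^{\,\forall} G_j(x)\langle K\rangle\big\rangle\\
(x\neq x')\triangleright K&=x^\exists H_j(x')\langle K\rangle;\;x'^{\,\exists} H_j(x)\langle K\rangle .
\end{aligned}$$

Therefore $F_{j+1}$, $G_{j+1}$, and $H_{j+1}$ are obtained from $F_j$, $G_j$, and $H_j$ by a pattern that does not depend on $j$. In this pattern, the three testers occur only as arguments, and their parameters are variables. Erasing the indices gives a fixed system of three equations, for names $F$, $G$, and $H$.

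At level $0$, all three testers are $\lambda x.\lambda c.\,\mathsf{al};\mathsf I$. If the alarm fires, this is the least denotation that a tester can have. So the testers of level $j$ form an increasing chain. They lie above the $j$-th iterate of the system from the least element, and below its least solution. By Theorem 2.1.2, we obtain:

$(\dagger)$ *if the alarm fires, then $F$, $G$, and $H$ denote the suprema of the $F_j$, $G_j$, and $H_j$.*

**Theorem 7.1** (Finite-state normal forms). *Let $\sim$ be any relation on terms that contains $=_D$ and is contained in $\simeq$. Then $\sim$ is undecidable on finite-state terms, even when their equations are the three above.*

*Proof.* By Trakhtenbrot's theorem [Tra50], it is undecidable whether a first-order sentence $\theta$, over one binary relation, has a non-empty finite model.

For $j\geq1$, let $\psi_j$ have two free variables, $d$ of level $j+1$ and $r$ of level $j+3$. It says that $d$ is not empty and that $\theta$ holds with its quantifiers bounded by $d$. The relation between $x$ and $x'$ is read as $\{\{x\},\{x,x'\}\}\in r$, which is expressible with bounded quantifiers. If $\theta$ has a finite model, then a single pair of sets satisfies $\psi_j$ for all large $j$. Otherwise, no $\psi_j$ is satisfiable.

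The formulas $\psi_j$ differ only in their levels. So $t_{\psi_j}$ is a term independent of $j$, filled with testers $F_l$, $G_l$, and $H_l$ for $l\geq j-1$. The same holds for $u_{\psi_j}$. Let $t$ and $u$ be the finite-state terms obtained by erasing the indices of these testers.

By $(\dagger)$ and continuity, in every environment in which the alarm fires, the bodies of $t$ and $u$ denote the suprema of the bodies of the $t_{\psi_j}$ and of the $u_{\psi_j}$. Cases:

- *$\theta$ has no finite model.* If the alarm fires, then the bodies of $t_{\psi_j}$ and $u_{\psi_j}$ agree for all $j$, by Proposition 6.2.1. So their suprema agree. If it does not fire, then $\langle\epsilon\rangle$ and $\langle\mathsf{al}\rangle$ have the same denotation. Thus $t=_Du$.
- *$\theta$ has a finite model.* Honest sets do not depend on the level. So the context of Proposition 6.2.2 can be chosen to be the same for all large $j$. In it, $t_{\psi_j}$ denotes $[\![\mathsf I]\!]$ and $u_{\psi_j}$ denotes $\bot$. The same then holds for the suprema, and $t\not\simeq u$ by adequacy.

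Hence $t\sim u$ holds exactly when $\theta$ has no finite model. ∎

## 8. Conclusions

Call-by-value differs from call-by-name by extra copies that are evaluated only for their termination. We have shown that these copies are enough to express the theory of finite types, without any redex, against arbitrary contexts. As a consequence, CbV contextual equivalence has no description by trees that is elementary on finite normal forms, and none that is effective on finite-state ones.

The two theorems leave one case between them. Undecidability needs tests of unbounded depth, which we obtained from three recursive equations. We do not know whether a finite normal form can force the context to supply those tests itself. If it can, then contextual equivalence is undecidable already on finite normal forms.
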